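\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{corABC}[thmABC]{Corollary}
\newtheorem{defnABC}[thmABC]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Gm}{{\mathbb G}_{\mathrm m}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\rH}{{\mathrm H}}
\newcommand{\rZ}{{\mathrm Z}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\ph}{\varphi}
\newcommand{\inj}{\hookrightarrow}
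\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Ubiquity of an obstruction]{The ubiquity of an obstruction to lifting to characteristic $0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esnault, Srinivas and Stix found varieties in characteristic $p>0$ whose \'etale fundamental group does not come, away from $p$, from a finitely generated discrete group. We prove that in dimension at least $2$ this happens for all sufficiently small open subsets of every normal variety, and for all sufficiently large normal alterations of every smooth projective variety. Moreover, it happens for the pro-$\ell$ quotient, for each single prime $\ell$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The obstruction and related work}
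Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and a variety is an integral separated $k$-scheme of finite type. In \cite[Def.~2.4]{ESS23}, Esnault, Srinivas and Stix call a profinite group $\pi$ \emph{$p'$-discretely finitely generated} if it receives a homomorphism with dense image from a finitely generated group which, over each open subgroup of $\pi$, induces an isomorphism of pro-$p'$-completions. By Grothendieck's specialization theory, the fundamental group of a smooth proper variety has this property when the variety lifts to characteristic $0$. So does the tame fundamental group of a smooth variety which lifts together with a normal crossings compactification, see \cite[Prop.~2.7, Ex.~2.8]{ESS23}.

Their main theorem provides a smooth projective variety for which the property fails. The example is a free quotient of the product of a supersingular curve with a simply connected variety, and the failure is measured by a Schur index. It disappears on a finite \'etale cover, whose fundamental group is that of the curve.

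Two other results are close to ours. Van Dobben de Bruyn \cite[Thm.~1]{vDdB21} constructed a surface which is not dominated by any liftable smooth proper variety. He argues by lifting morphisms to curves, so he uses the geometry of a putative lift and not merely the existence of a discrete group. Recently Hu and Zhang \cite{HZ26} constructed a smooth projective variety whose $\ell$-adic cohomology ring has no $\Q$-form; their variety is simply connected. All three constructions produce special varieties out of supersingular curves.

\subsection{The new results}
We show that in dimension at least $2$ the obstruction appears on every variety after shrinking it, and then persists under all dominant morphisms. We do so for a much weaker finiteness property.

\begin{defnABC}[see Definition~\ref{defn:ell}]
Let $\ell$ be a prime number. A profinite group is \textbf{$\ell$-discretely finitely generated} if its maximal pro-$\ell$ quotient is isomorphic to the pro-$\ell$ completion of a finitely generated discrete group.
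\end{defnABC}

This involves one prime only and asks nothing of arbitrary open subgroups. A $p'$-discretely finitely generated group is $\ell$-discretely finitely generated for all $\ell\neq p$.

\begin{thmABC}[Main result, see Theorems~\ref{thm:open} and~\ref{thm:proj}]\label{thm:main}
Let $k$ be an algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item Let $U\subset\A^2_k$ be the complement of the curve
\[
xy(x-1)(y-1)(y-x)(y-x^p)=0 .
\]
If a normal variety $Y$ admits a dominant morphism to $U$, then there is no prime $\ell$ for which $\pi_1(Y)$ is $\ell$-discretely finitely generated.
\item There is a smooth projective surface $X$ over $k$ such that the same conclusion holds, $\ell=p$ included, for every normal proper variety $Y$ with a dominant morphism to $X$.
\end{enumerate}
\end{thmABC}

In particular, neither $\pi_1(Y)$ nor its tame or its pro-$p'$ quotient is $p'$-discretely finitely generated, and the same is true for all their open subgroups. The case $Y=X$ implies the main theorem of \cite{ESS23}. Most of our work goes into part (1), whose proof uses no supersingular curve.

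\begin{corABC}[see Corollaries~\ref{cor:local} and~\ref{cor:alteration}]\label{cor:main}
Let $V$ be a normal variety over $k$ of dimension at least $2$.
\begin{enumerate}
\item Every point of $V$ has an open neighbourhood $V'$ such that the conclusion of Theorem~\ref{thm:main} holds for all normal varieties dominating $V'$, for instance for all non-empty open subsets of $V'$.
\item If $V$ is smooth projective, then there is a smooth projective alteration $V'\to V$ such that it holds for all normal proper varieties dominating $V'$.
\end{enumerate}
\end{corABC}

The bound on the dimension is optimal, because smooth curves lift to characteristic $0$ together with their compactifications.

\subsection{Outline}
A finitely generated group with pro-$\ell$ completion $\pi_1(Y)^{(\ell)}$ puts a structure over $F=\Q(\mu_{\ell^\infty})$ on $\rH^1(Y,\chi)$ for every character $\chi$ of $\ell$-power order, and these structures respect relations between cup products (Section~\ref{sec:models}).

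The cohomology of a non-trivial Kummer character on $\P^1\setminus\{0,1,\infty\}$ is a line. On the moduli space $M$ of five points on $\P^1$, such lines satisfy a quadratic relation (Section~\ref{sec:beta}). It is the cohomological form of the identity
\[
\mathrm B(a,b)\,\mathrm B(a+b,c)=\mathrm B(a,b+c)\,\mathrm B(b,c)
\]
for Euler's beta function. The relation is classical, and it underlies the factorization of the $\ell$-adic beta function in the work of Anderson and Ihara \cite{And89,Iha99}. Our key step is a rigidity statement: on any normal $Y$ dominating $M$, however large its cohomology, the relation forces almost all of these lines to be defined over $F$ (Section~\ref{sec:rigid}).

The surface $U$ maps to $M$ by $(x,y)$ and by $(x^p,y)$. Comparing the two resulting $F$-structures, we find that Frobenius must have integral slope on almost all of the lines. This contradicts Stickelberger's theorem (Section~\ref{sec:open}). The graph of Frobenius was used as a source of non-liftability, by way of deformation theory, by Achinger and Zdanowicz \cite{AZ17}.

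Part (2) is proved in Section~\ref{sec:proj} along similar lines, with the addition law of an elliptic curve in place of the beta function. Appendix~\ref{app} treats a functional equation that we use twice.

\section{Profinite groups with a discrete model at one prime}\label{sec:models}

\subsection{Discrete models}
We write $H^{(\ell)}$ for the pro-$\ell$ completion of a discrete group $H$, and for the maximal pro-$\ell$ quotient of a profinite group $H$.

\begin{defn}\label{defn:ell}
A \textbf{discrete model at $\ell$} of a profinite group $\pi$ is a finitely generated group $\Gamma$ with a homomorphism $\Gamma\to\pi^{(\ell)}$ which induces an isomorphism $\Gamma^{(\ell)}\to\pi^{(\ell)}$. If there is one, $\pi$ is called \textbf{$\ell$-discretely finitely generated}.
\end{defn}

In this section we fix a discrete model $\Gamma\to G=\pi^{(\ell)}$. We put
\[
\Lambda=\bar\Q_\ell,\qquad F=\Q(\mu_{\ell^\infty})\subset\Lambda .
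\]
Representations and cochains of profinite groups are understood to be continuous, with values in some finite extension of $\Q_\ell$. A character also denotes the corresponding module of rank one, and $\rZ^1$ denotes the space of $1$-cocycles.

\begin{lem}\label{lem:triangular}
Let $\chi_1,\dots,\chi_r$ be characters of $G$. The groups $\pi$, $G$ and $\Gamma$ have the same upper triangular representations over $\Lambda$ with diagonal $(\chi_1,\dots,\chi_r)$. In particular
\[
\rZ^1(\pi,\chi)=\rZ^1(G,\chi)=\rZ^1(\Gamma,\chi)
\]
for every character $\chi$ of $G$, and likewise for $\rH^1$.
\end{lem}
\begin{proof}
The image of such a representation of $\pi$ is an extension of a pro-$\ell$ group by a compact unipotent group, hence is pro-$\ell$. Such a representation of $\Gamma$ is defined over a finite extension of $\Q_\ell$, and after conjugation by a diagonal matrix the finitely many generators have integral entries. The diagonal entries are principal units. The integral upper triangular matrices with principal units on the diagonal form a pro-$\ell$ group, so the representation extends uniquely to $G$. The last assertion is the case of the diagonal $(\chi,1)$.
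\end{proof}

\subsection{Rationality of cohomology classes}
The lemma gives a $\Q$-structure $\Hom(\Gamma,\Q)$ on $\rH^1(\pi,\Q_\ell)$. For a character $\chi$ of finite $\ell$-power order it gives an $F$-structure
\[
\rH^1(\pi,\chi)=\rH^1(\Gamma,F(\chi))\otimes_F\Lambda ,
\]
since cocycles are the solutions of a system of $F$-linear equations in their values on finitely many generators. We call the elements of $\rH^1(\Gamma,F(\chi))$ \emph{rational}.

The group $\Aut(\Lambda/F)$ of all field automorphisms over $F$, continuous or not, acts semilinearly on $\rH^1(\pi,\chi)$ through the second factor. Its fixed field in $\Lambda$ is $F$. Hence a line has a rational generator if and only if it is stable under $\Aut(\Lambda/F)$.

\begin{prop}\label{prop:cup}
Let $\chi_1,\dots,\chi_4$ be characters of $\pi$ of finite $\ell$-power order, with $\chi_1\chi_2=\chi_3\chi_4=\chi$, and let $e_m\in\rH^1(\pi,\chi_m)$. If $e_1\cup e_2=e_3\cup e_4$ in $\rH^2(\pi,\chi)$, then
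\[
\tau e_1\cup\tau e_2=\tau e_3\cup\tau e_4\qquad\text{for all }\tau\in\Aut(\Lambda/F).
\]
\end{prop}
\begin{proof}
Represent $e_m$ by a cocycle $c_m$. The relation holds if and only if there is a cochain $b$ such that
\begin{equation}\label{eq:matrix}
\begin{pmatrix}\chi&\chi_2c_1&-\chi_4c_3&b\\0&\chi_2&0&c_2\\0&0&\chi_4&c_4\\0&0&0&1\end{pmatrix}
\end{equation}
is a representation of $\pi$. Pass to $\Gamma$, apply $\tau$ to the entries, and return to $\pi$ by Lemma~\ref{lem:triangular}.
\end{proof}

\begin{rmk}\label{rmk:conventions}
For a variety $Y$ we identify characters of $\pi_1(Y)$ with lisse sheaves of rank one. For $\ell\ne p$ the map $\rH^i(\pi_1(Y),\chi)\to\rH^i(Y,\chi)$ is bijective for $i=1$, injective for $i=2$, and compatible with products. So Proposition~\ref{prop:cup} applies to relations in \'etale cohomology. A dominant morphism of normal varieties has open image on $\pi_1$, and so is injective on $\rH^1$.

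We suppress base points and Tate twists. Changing a path between base points multiplies a pull-back map on $\rH^i(-,\chi)$ by a value of $\chi$, which does not affect rationality.
\end{rmk}

\section{Kummer characters on the moduli space of five points}\label{sec:beta}

In Sections~\ref{sec:beta} and~\ref{sec:rigid} we assume $\ell\neq p$.

\subsection{Five pencils}
Let $M$ be the moduli space of five distinct ordered points $z_1,\dots,z_5$ on $\P^1_k$. Forgetting $z_m$ defines
\[
q_m\colon M\to B_m\simeq\P^1\setminus\{0,1,\infty\}.
\]
The three cusps of $B_m$ are labelled by the partitions of the remaining four indices into two pairs. For instance $23|45$ is a cusp of $B_1$. The symmetric group $S_5$ acts on the whole situation, transitively on the fifteen cusps.

Putting $z_5=\infty$ identifies $M$ with the complement of the six lines $D_{ij}=\{z_i=z_j\}$ in the projective plane $\P^2$ of tuples $(z_1,\dots,z_4)$ modulo translation and scaling. For $m\le4$, the map $q_m$ is the projection from the point where the other three coordinates agree. If $\{i,j,m,n\}=\{1,2,3,4\}$, then among $q_1,\dots,q_4$ exactly $q_m$ and $q_n$ contract $D_{ij}$, and $q_m(D_{ij})$ is the cusp $ij|n5$. Any other irreducible curve in $\P^2$ is contracted by at most one of $q_1,\dots,q_4$. With
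\[
P=\P^2\setminus(D_{13}\cup D_{14}\cup D_{23}\cup D_{24})
\]
we have isomorphisms
\begin{equation}\label{eq:products}
(q_1,q_2)\colon P\setminus D_{34}\xrightarrow{\sim}B_1\times B_2,\qquad
(q_3,q_4)\colon P\setminus D_{12}\xrightarrow{\sim}B_3\times B_4 .
\end{equation}
For the first one, normalize $z_3=0$ and $z_4=1$, so that $q_1=z_2$ and $q_2=z_1$. In these coordinates $M$ is the complement of the diagonal in $(\P^1\setminus\{0,1,\infty\})^2$.

\subsection{Quadruples of characters}
Let $A$ be the group of characters $\hat\Z^{(p')}(1)\to\Lambda^\times$ of finite order, written additively. A non-zero rational function $u$ and an element $a\in A$ define a Kummer character $[u]^a$. Its \emph{exponent} along a prime divisor $D$, that is, its restriction to tame inertia, is $\ord_D(u)\,a$. A character of $\pi_1(B_m)$ of finite order prime to $p$ is a product of Kummer characters. It is the same as a triple of exponents at the cusps with sum $0$.

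\begin{defn}
Let $a_{13},a_{14},a_{23},a_{24}\in A$ have sum $0$. The \textbf{$(12|34)$-quadruple} with these parameters consists of the characters $\eta_m$ of $\pi_1(B_m)$ with the following exponents.
\[
\begin{array}{c|lll}
\eta_1& a_{23}\text{ at }23|45,& a_{24}\text{ at }24|35,& a_{13}+a_{14}\text{ at }34|25\\
\eta_2& a_{13}\text{ at }13|45,& a_{14}\text{ at }14|35,& a_{23}+a_{24}\text{ at }34|15\\
\eta_3& a_{14}\text{ at }14|25,& a_{24}\text{ at }24|15,& a_{13}+a_{23}\text{ at }12|45\\
\eta_4& a_{13}\text{ at }13|25,& a_{23}\text{ at }23|15,& a_{14}+a_{24}\text{ at }12|35
\end{array}
\]
Quadruples of the other types $(ij|mn)$ are obtained by applying $S_5$.
\end{defn}

On $M$ such a quadruple satisfies
\begin{equation}\label{eq:character}
\eta_1\eta_2=\prod_{i=1,2}\ \prod_{j=3,4}[z_i-z_j]^{a_{ij}}=\eta_3\eta_4,
\end{equation}
and this character extends to $P$. We need the converse, with arbitrary ramification allowed.

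\begin{lem}\label{lem:characters}
For $m=1,\dots,4$ let $\eta_m$ be a character of finite order of the absolute Galois group of $k(B_m)$. If $\eta_1\eta_2=\eta_3\eta_4$ over $k(M)$, then $(\eta_m)$ is a $(12|34)$-quadruple.
\end{lem}
\begin{proof}
Suppose that $p$ divides one of the orders. Raising to a suitable power, we may assume that all $\eta_m$ have order dividing $p$ and that not all are trivial. Artin--Schreier theory gives functions $f_m\in k(B_m)$, not all constant, and $g\in k(M)$ with
\[
q_1^*f_1+q_2^*f_2-q_3^*f_3-q_4^*f_4=g^p-g .
\]
Using partial fractions we arrange that all poles of the $f_m$ have order prime to $p$. Take a pole of maximal order $r$ among all four functions, and let $D\subset\P^2$ be the line above it. At most two terms on the left have a pole of order $r$ along $D$. If two do, then $D=D_{ij}$, and their leading terms are non-zero constant multiples of
\[
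\Big(\frac{z_i-z_m}{z_i-z_j}\Big)^r\quad\text{and}\quad\Big(\frac{z_i-z_n}{z_i-z_j}\Big)^r,\qquad\{i,j,m,n\}=\{1,2,3,4\}.
\]
These do not cancel, since their ratio is non-constant on $D$. So $g^p-g$ has a pole of order $r$ prime to $p$, which is impossible.

Thus all orders are prime to $p$, and we compare exponents along lines. The line above a point of $B_m$ is contracted by $q_m$ alone, so $\eta_m$ is unramified on $B_m$. Each of the lines $D_{13},D_{14},D_{23},D_{24}$ gives an equality of two exponents, which defines $a_{ij}$. The line $D_{34}$ shows that the $a_{ij}$ have sum $0$.
\end{proof}

\subsection{Generic characters and the beta relation}\label{sec:generic}
Let $A_\ell\simeq\Z[1/\ell]/\Z$ be the $\ell$-primary part of $A$. A subset of $A_\ell^r$ is \emph{thin} if it is contained in a finite union of kernels of non-zero linear forms with integer coefficients. A statement holds for \emph{generic} elements if it holds outside a thin set.

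The thin subsets of $A_\ell$ are the finite ones, and $A_\ell^r$ is not thin. Finite unions of thin sets are thin. So are their preimages under maps $A_\ell^r\to A_\ell^s$ given by integer matrices of rank $s$. As $A_\ell$ is a torsion group, translates of thin sets are thin as well. It follows that if a statement holds for generic $(a,b)\in A_\ell^r\times A_\ell^s$, then for generic fixed $a$ it holds for generic $b$.

Let $T_m\simeq A_\ell^2$ be the group of characters of $\pi_1(B_m)$ of finite $\ell$-power order, with any two of the exponents as coordinates. The quadruples of a given type with parameters in $A_\ell$ form a group $A_\ell^3$; the term \emph{generic quadruple} always refers to this group. For a non-trivial character $\chi$ of $\pi_1(B_m)$ of finite order prime to $p$, put
\[
J(\chi)=\rH^1(B_m,\chi).
\]
The other cohomology groups vanish and the Euler characteristic is $-1$, so $J(\chi)$ is a line.

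\begin{lem}\label{lem:beta}
For a generic $(12|34)$-quadruple $(\chi_m)$ with $\chi=\chi_1\chi_2$, we have
\[
J(\chi_1)\cup J(\chi_2)=J(\chi_3)\cup J(\chi_4)\quad\text{in }\rH^2(M,\chi).
\]
\end{lem}
\begin{proof}
By \eqref{eq:products} and the K\"unneth formula, $\rH^2(P\setminus D_{34},\chi)=J(\chi_1)\otimes J(\chi_2)$. The curve $D_{34}\cap P$ is a copy of $\Gm$ with coordinate $u=(z_1-z_3)/(z_2-z_3)$. On it $\chi$ restricts to $[u]^{a_{13}+a_{14}}$, which has no cohomology if $a_{13}+a_{14}\neq0$. The Gysin sequence then gives $\rH^2(P,\chi)=\rH^2(P\setminus D_{34},\chi)$. So the left hand side is the image of $\rH^2(P,\chi)$, and by symmetry so is the right hand side.
\end{proof}

\section{Rigidity under dominant morphisms}\label{sec:rigid}

In this section $Y$ is a normal variety with a dominant morphism $Y\to M$. For non-trivial $\chi\in T_m$ we regard $J(\chi)$ as a line in $\rH^1(Y,\chi)$. Our aim is the following.

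\begin{prop}\label{prop:lines}
Suppose given a discrete model of $\pi_1(Y)$ at $\ell$.
\begin{enumerate}
\item For every $m$ and generic $\chi\in T_m$, the line $J(\chi)$ has a rational generator.
\item For a generic $(12|34)$-quadruple $(\chi_m)$ and rational generators $e_m$ of $J(\chi_m)$, we have
\[
e_1\cup e_2=\lambda\,e_3\cup e_4\neq0\quad\text{in }\rH^2(M,\chi_1\chi_2),\qquad\text{with }\lambda\in F^\times .
\]
The same holds for quadruples of the other types.
\end{enumerate}
\end{prop}

\subsection{Reduction to a Galois cover}
Let $K=k(M)$, and let $L/K$ be a finite Galois extension with group $\Delta$. Let $L_m$ be the algebraic closure of $k(B_m)$ in $L$. It is Galois over $k(B_m)$, with group a quotient $\Delta_m=\Delta/N_m$. Choose dense open subsets $B_m^\circ\subset B_m$ and $M^\circ\subset\bigcap_m q_m^{-1}(B_m^\circ)$ over which $L_m$ and $L$ are unramified. Let
\[
C_m\to B_m^\circ,\qquad Z\to M^\circ
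\]
be the corresponding finite \'etale covers. Then $Z$ maps to each $C_m$. For $m\ne n$ the map $(q_m,q_n)$ is birational and $C_m\times C_n$ is irreducible. Therefore
\begin{equation}\label{eq:onto}
\Delta\to\Delta_m\times\Delta_n\ \text{ is surjective, that is, }\ N_mN_n=\Delta .
\end{equation}
For $\chi\in T_m$ put $W_m(\chi)=\rH^1(C_m,\chi)$. This is a representation of $\Delta_m$.

\begin{lem}\label{lem:reduction}
One can choose $L$, $B_m^\circ$ and $M^\circ$ so that the following holds. For all $m$ and all but finitely many $\chi\in T_m$, there is an injection $\rH^1(Y,\chi)\inj W_m(\chi)$ which is the pull-back on $J(\chi)$. These injections carry linear relations between cup products on $Y$ to the same relations on $Z$.
\end{lem}
\begin{proof}
Let $C'_m$ be a smooth curve over $B_m$ whose function field is the separable closure of $k(B_m)$ in $k(Y)$. A dense open $Y_m\subset Y$ has a morphism $g\colon Y_m\to C'_m$ with geometrically irreducible generic fibre. The sheaves $R^ig_*\Lambda$ are constructible \cite[Th.~finitude]{SGA4h}. After shrinking $C'_m$ and $Y_m$ we may thus assume that $g_*\Lambda=\Lambda$ and that $R^1g_*\Lambda$ is lisse. Consider the exact sequence
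\[
0\to\rH^1(C'_m,\chi)\to\rH^1(Y_m,\chi)\to\rH^0(C'_m,R^1g_*\Lambda\otimes\chi).
\]
A lisse sheaf contains only finitely many characters, and restriction from $T_m$ to characters of $\pi_1(C'_m)$ has finite kernel. So the last term vanishes for all but finitely many $\chi$, and then $\rH^1(Y,\chi)\subset\rH^1(Y_m,\chi)=\rH^1(C'_m,\chi)$.

Choose a closed point of the generic fibre of $\bigcap_mY_m\to M$, with residue field $K'$. Let $L$ contain the separable closure of $K$ in $K'$. Then $k(C'_m)\subset L_m$, and $LK'/L$ is purely inseparable. For $B_m^\circ$ and $M^\circ$ small enough we obtain dominant morphisms $C_m\to C'_m$, a finite radicial surjection $Z'\to Z$, and a morphism $Z'\to\bigcap_mY_m$ compatible with the maps to $M$ and to the $C'_m$. Pull-back along $C_m\to C'_m$ gives the injections. A relation on $Y$ pulls back to $Z'$, which has the same \'etale cohomology as $Z$.
\end{proof}

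We fix such a choice. The next two lemmas prepare the classification of all relations $e_1\cup e_2=e_3\cup e_4$ on $Z$.

\begin{lem}\label{lem:injective}
For a generic $(12|34)$-quadruple $(\chi_m)$ with $\chi=\chi_1\chi_2$, the cup product maps from $W_1(\chi_1)\otimes W_2(\chi_2)$ and from $W_3(\chi_3)\otimes W_4(\chi_4)$ to $\rH^2(Z,\chi)$ are injective.
\end{lem}
\begin{proof}
By symmetry we treat the first map. Let $Z_{12}\subset C_1\times C_2$ be the preimage of $M^\circ$. Then $Z\to Z_{12}$ is a finite \'etale cover, hence injective on cohomology. By the K\"unneth formula it suffices to show that $\rH^2(C_1\times C_2,\chi)\to\rH^2(Z_{12},\chi)$ is injective. By purity, its kernel is a quotient of $\bigoplus_D\rH^0(D^\circ,\chi)$. Here $D$ runs over the finitely many irreducible curves in the complement of $Z_{12}$, and $D^\circ\subset D$ is smooth, open and dense.

By \eqref{eq:character} we have $\chi=[u_1]^{a_{13}}[u_2]^{a_{14}}[u_3]^{a_{23}}$, where the $u_i$ are the quotients of $z_1-z_3$, $z_1-z_4$, $z_2-z_3$ by $z_2-z_4$. These functions embed $P$ in $\Gm^3$, and the image of $D$ in $P$ is a curve. So there is a place of $k(D)$ at which the orders $r_i$ of the $u_i$ are not all $0$. If $\chi$ is trivial on $D^\circ$, then $r_1a_{13}+r_2a_{14}+r_3a_{23}=0$. This is a thin condition.
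\end{proof}

\begin{lem}\label{lem:abelian}
The quotient $\bar\Delta$ of $\Delta$ by $(N_1\cap N_2)(N_3\cap N_4)$ is abelian.
\end{lem}
\begin{proof}
Write $m\mapsto m'$ for the permutation $(12)(34)$. As $[N_m,N_{m'}]\subset N_m\cap N_{m'}$, the images of $N_m$ and $N_{m'}$ in $\bar\Delta$ commute. Let $I\subset\Delta$ be an inertia group along an irreducible curve $D\subset\P^2$. There are distinct $m,n\le4$ such that $q_m$ and $q_n$ are non-constant on $D$, and then $I\subset N_m\cap N_n$. So the image of $I$ commutes with the images of $N_{m'}$ and $N_{n'}$, and is central by \eqref{eq:onto}. The inertia groups generate $\Delta$, by purity of the branch locus and because $\P^2$ is simply connected.
\end{proof}

\subsection{The solutions of the beta relation}
For a character $\eta$ of $\Delta_m$, let $W_m(\chi)_\eta\subset W_m(\chi)$ be the subspace on which $\Delta_m$ acts by $\eta^{-1}$. Trivializing $\eta$ on $C_m$ identifies it with $\rH^1(B_m^\circ,\chi\eta)$. If $\eta$ has order prime to $p$ and is unramified on $B_m$, and $\chi\eta\ne1$, then this subspace contains the line $J(\chi\eta)$. Distinct $\eta$ give distinct lines in $W_m(\chi)$.

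\begin{prop}\label{prop:rigid}
For a generic $(12|34)$-quadruple $(\chi_m)$ the following holds. If non-zero classes $e_m\in W_m(\chi_m)$ satisfy $e_1\cup e_2=e_3\cup e_4$ on $Z$, then there are characters $\eta_m$ of $\Delta_m$ forming a $(12|34)$-quadruple such that $e_m\in J(\chi_m\eta_m)$ for $m=1,\dots,4$.
\end{prop}
\begin{proof}
We assume that Lemma~\ref{lem:injective} applies and that no $\chi_m$ factors through $\Delta_m$. We abbreviate $W_m=W_m(\chi_m)$.

\smallskip
\emph{Step 1: each $e_m$ is a sum of eigenvectors.} The class $\xi=e_1\cup e_2=e_3\cup e_4$ is fixed by $N_1\cap N_2$ and by $N_3\cap N_4$. By Lemma~\ref{lem:abelian} it is fixed by $[\Delta,\Delta]$. The cup product maps are $\Delta$-equivariant and injective. Hence, by \eqref{eq:onto}, the tensor $e_1\otimes e_2$ is fixed by $[\Delta_1,\Delta_1]\times[\Delta_2,\Delta_2]$, and similarly for $e_3\otimes e_4$. Thus $e_m\in\bigoplus_\eta(W_m)_\eta$. Let $\Sigma_m$ be the set of $\eta$ for which $e_m$ has a non-zero component.

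\smallskip
\emph{Step 2: each $e_m$ is an eigenvector.} By \eqref{eq:onto}, distinct pairs $(\eta_1,\eta_2)$ give distinct characters $\eta_1\eta_2$ of $\Delta$, and similarly for $(\eta_3,\eta_4)$. Decomposing $\xi$ into eigenvectors therefore gives $\Sigma_1\Sigma_2=\Sigma_3\Sigma_4$. By Lemma~\ref{lem:characters}, there is a set $\Sigma$ of $(12|34)$-quadruples which projects bijectively onto both $\Sigma_1\times\Sigma_2$ and $\Sigma_3\times\Sigma_4$. Consider the parameters $a_{ij}$ as functions on $\Sigma$. The function
\[
a_{13}+a_{14}=-(a_{23}+a_{24})
\]
depends only on $\eta_2$, and also only on $\eta_1$, so it is constant. In the same way $a_{13}+a_{23}$ is constant, using $\eta_3$ and $\eta_4$. Now $a_{13}$ depends only on $\eta_2$, and $a_{23}$ only on $\eta_1$. So both are constant, and hence all four parameters are. Thus $\Sigma$ consists of a single quadruple $(\eta_m)$.

\smallskip
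\emph{Step 3: each $e_m$ extends to $B_m$.} We now regard $e_m$ as a class in $\rH^1(B_m^\circ,\chi_m\eta_m)$. As $Z\to M^\circ$ is injective on cohomology, $e_1\cup e_2$ and $e_3\cup e_4$ agree on $M^\circ$ up to a non-zero scalar. Let $b\in B_1\setminus B_1^\circ$, and let $D^\circ\subset M$ be a sufficiently small dense open subset of the line $q_1^{-1}(b)$. For $m=2,3,4$ the map $q_m$ restricts to an open immersion $D^\circ\to B_m^\circ$. So $e_3\cup e_4$ extends across $D^\circ$ and has residue $0$ there. The residue of $e_1\cup e_2$ along $D^\circ$ is
\[
\pm\,\mathrm{res}_b(e_1)\cdot e_2|_{D^\circ},
\]
and $e_2|_{D^\circ}\neq0$. Thus $\mathrm{res}_b(e_1)=0$ for all such $b$, which means that $e_1\in J(\chi_1\eta_1)$. The other $e_m$ are treated in the same way.
\end{proof}

The twists $\eta_m$ cannot be excluded for a single quadruple: they occur when $Z$ contains Kummer covers. We remove them by letting the quadruple and its type vary.

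\begin{proof}[Proof of Proposition~\ref{prop:lines}]
(1) Let $(\chi_m)$ be a generic $(12|34)$-quadruple. By Lemmas~\ref{lem:beta} and~\ref{lem:injective} there are generators $e_m$ of $J(\chi_m)$ with $e_1\cup e_2=e_3\cup e_4$. For $\tau\in\Aut(\Lambda/F)$, the classes $\tau e_m\in\rH^1(Y,\chi_m)$ satisfy the same relation by Proposition~\ref{prop:cup}. By Lemma~\ref{lem:reduction} and Proposition~\ref{prop:rigid},
\[
\tau J(\chi_m)=J(\chi_m\eta_m)\quad\text{in }W_m(\chi_m)
\]
for a $(12|34)$-quadruple $(\eta_m)$ of characters of the $\Delta_m$. The excluded thin set does not depend on $\tau$, and $\eta_m$ is determined by $\chi_m$ and $\tau$. The same holds for quadruples of all types.

Let $R$ be the group of all maps from $\Aut(\Lambda/F)$ to the $|\Delta|$-torsion of $A$. For a cusp $s$ of $B_m$ and generic $\chi_m\in T_m$, let $\theta_s(\chi_m)\in R$ be the map sending $\tau$ to the exponent of $\eta_m$ at $s$. We must show that all $\theta_s$ vanish generically.

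Since $(\eta_m)$ is a quadruple, we have
\begin{equation}\label{eq:theta}
\theta_{13|45}(\chi_2)=\theta_{13|25}(\chi_4)
\end{equation}
for generic $(\chi_m)$. Use the parameters $(a_{13},a_{14},a_{23})$ of $(\chi_m)$ as coordinates. The left side depends only on $(a_{13},a_{14})$, and the right side only on $(a_{13},a_{23})$. Fixing a generic $a_{23}$ shows that $\theta_{13|45}(\chi_2)$ is generically a function of $a_{13}$ alone. By symmetry, each $\theta_s(\chi)$ is generically a function of the exponent of $\chi$ at $s$ alone.

The three functions $\theta_s$ attached to one curve $B_m$ have sum $0$, as do the three exponents of $\chi$. By Lemma~\ref{lem:pexider}, each $\theta_s$ is generically the sum of a constant and a homomorphism $A_\ell\to R$. The homomorphism is $0$, because $A_\ell$ is divisible and $R$ has finite exponent. So each $\theta_s$ is generically constant.

By \eqref{eq:theta} and its translates under $S_5$, two cusps whose labels share a pair have the same constant. The cusps are the edges of the Petersen graph, whose vertices are the pairs in $\{1,\dots,5\}$, and this graph is connected. So all fifteen constants are equal to one element $\theta\in R$. The three exponents of $\eta_m$ have sum $0$, and so do the four parameters of $(\eta_m)$. Hence $3\theta=4\theta=0$, and $\theta=0$.

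\smallskip
(2) By Lemmas~\ref{lem:reduction} and~\ref{lem:injective} both products are non-zero on $Y$, hence on $M$. By Lemma~\ref{lem:beta} they differ by a factor $\lambda\in\Lambda^\times$. Applying Proposition~\ref{prop:cup} to $e_1,e_2,\lambda e_3,e_4$ gives $\tau(\lambda)=\lambda$ for all $\tau\in\Aut(\Lambda/F)$. So $\lambda\in F$.
\end{proof}

\section{An open subset of the plane}\label{sec:open}

Let $U\subset\A^2_k$ be defined by $xy(x-1)(y-1)(y-x)(y-x^p)\neq0$.

\begin{thm}\label{thm:open}
Let $Y$ be a normal variety with a dominant morphism to $U$, and let $\ell$ be any prime number. Then $\pi_1(Y)$ is not $\ell$-discretely finitely generated.
\end{thm}

\begin{cor}\label{cor:local}
Every point of a normal variety $V$ of dimension at least $2$ has an open neighbourhood $V'$ such that the conclusion of Theorem~\ref{thm:open} holds for every normal variety $Y$ dominating $V'$. In particular, no smooth such $Y$ lifts to characteristic $0$ together with a normal crossings compactification.
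\end{cor}
\begin{proof}
It suffices to treat closed points. Choose two algebraically independent regular functions near the point, and add constants to them so that the point maps into $U$. Let $V'$ be the preimage of $U$. The last assertion follows from \cite[Ex.~2.8]{ESS23}.
\end{proof}

\subsection{The slope of Frobenius}
Let $\ell\ne p$. Choose $\sigma\in\Gal(\Lambda/\Q_\ell)$ with $\sigma(\zeta)=\zeta^p$ for all $\zeta\in\mu_{\ell^\infty}$. Choose a valuation $v$ of $F$ above $p$ with $v(p)=1$. The prime $p$ is unramified in $F$, with Frobenius $\sigma|_F$. So $v$ is $\sigma$-invariant and has values in $\Z$. Extend $v$ in any way to a group homomorphism $\Lambda^\times\to\Q$, and average this extension over the orbits of $\sigma$, which are finite. We obtain a homomorphism
\begin{equation}\label{eq:v}
v\colon\Lambda^\times\to\Q,\qquad v\circ\sigma=v,\qquad v(F^\times)=\Z,
\end{equation}
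which extends the given valuation.

Let $\ph$ be the $k$-morphism $t\mapsto t^p$ of $B_1=\P^1\setminus\{0,1,\infty\}$. Since $1-t^p=(1-t)^p$, we have $\ph^*\chi=\chi^p$ for $\chi\in T_1$. For $\chi\neq1$ there are thus two bijections
\[
\ph^*,\ \sigma\colon J(\chi)\to J(\chi^p).
\]
The first is linear. The second is $\sigma$-linear, and is obtained by applying $\sigma$ to the values of cocycles. They commute. For a generator $e$ of $J(\chi)$ write
\begin{equation}\label{eq:slope}
\ph^*e=\lambda\,\sigma(e),\qquad\text{and put}\quad s(\chi)=v(\lambda).
\end{equation}
By \eqref{eq:v}, the number $s(\chi)$ does not depend on $e$.

\begin{prop}\label{prop:slope}
The set of non-trivial $\chi\in T_1$ with $s(\chi)\notin\Z$ is not thin.
\end{prop}
\begin{proof}
Suppose given finitely many non-zero integral linear forms in the exponents at $0$ and $1$. By density, there are
\[
\alpha,\beta\in\Z[1/\ell],\qquad \frac1{2p}<\alpha,\beta<\frac1p,
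\]
such that none of the forms takes an integer value at $(\alpha,\beta)$. Choose $q=p^f$ with $f\ge2$ such that $(q-1)\alpha$ and $(q-1)\beta$ are integers. Let $\omega$ be the Teichm\"uller character of $\F_q^\times$ for a place of $F(\mu_{q-1})$ above $v$, and put $\psi_1=\omega^{-(q-1)\alpha}$ and $\psi_2=\omega^{-(q-1)\beta}$. Let $\chi\in T_1$ be the geometric monodromy of the Kummer sheaf over $\F_q$ with trace function $\psi_1(t)\psi_2(1-t)$. Its exponents at $0$ and $1$ satisfy the same integral linear relations as $\alpha$ and $\beta$ do modulo $\Z$. So none of the given forms vanishes at $\chi$, and all three exponents of $\chi$ are non-zero. It suffices to show that $0<s(\chi)<1$.

Take a generator $e$ of $J(\chi)$ defined over the field generated over $\Q_\ell$ by the values of $\chi$. Then $\sigma^f(e)=e$, and iterating \eqref{eq:slope} gives
\[
(\ph^*)^fe=\lambda\,\sigma(\lambda)\cdots\sigma^{f-1}(\lambda)\,e .
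\]
On the other hand $J(\chi)=\rH^1_c(B_1,\chi)$. By the trace formula, $(\ph^*)^f$ acts on it, up to a root of unity, by the Jacobi sum
\[
j=\sum_{t\in\F_q\setminus\{0,1\}}\psi_1(t)\psi_2(1-t)\in F^\times .
\]
Hence $f\cdot s(\chi)=v(j)$. Stickelberger's theorem, together with the expression of $j$ by Gauss sums \cite[\S\S6.1--6.2]{Was97}, says that
\[
v(j)=\sum_{i=0}^{f-1}\big(\langle p^i\alpha\rangle+\langle p^i\beta\rangle-\langle p^i(\alpha+\beta)\rangle\big),
\]
where $\langle\cdot\rangle$ is the fractional part. Each term is $0$ or $1$. By the choice of $\alpha$ and $\beta$, the term for $i=0$ is $0$ and the term for $i=1$ is $1$. So $0<v(j)<f$.
\end{proof}

\subsection{Comparison of two rational structures}
\begin{proof}[Proof of Theorem~\ref{thm:open}]
For $\ell=p$, Artin--Schreier theory shows that $\pi_1(U)^{(p)}$ is not topologically finitely generated. Neither is $\pi_1(Y)^{(p)}$, whose image in it is open.

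Let now $\ell\neq p$, and suppose that $\pi_1(Y)$ has a discrete model at $\ell$. In the coordinates $(q_1,q_2)$ we have two dominant morphisms
\[
h=(x,y),\quad h'=(x^p,y)\colon\ Y\to M .
\]
Apply Proposition~\ref{prop:lines} to both. For generic $\chi\in T_m$ there are generators $e$ and $e'$ of $J(\chi)$ whose pull-backs along $q_mh$ and $q_mh'$ respectively are rational. They are unique up to $F^\times$, so by \eqref{eq:v} the class
\[
d_m(\chi)=v(e/e')\in\Q/\Z
\]
is well defined. These functions satisfy the following identities generically.
\begin{enumerate}
\item[(a)] $d_2=0$, because $q_2h=q_2h'$.
\item[(b)] $d_1(\chi_1)+d_2(\chi_2)=d_3(\chi_3)+d_4(\chi_4)$ for $(12|34)$-quadruples, and similarly for all other types. This follows by dividing the relations of Proposition~\ref{prop:lines}(2) for $h$ and for $h'$.
\item[(c)] $d_m(\chi^p)=d_m(\chi)$. Indeed, applying $\sigma$ to cocycles commutes with pull-back, and it preserves rationality as $\sigma(F)=F$. So $\sigma(e)$ and $\sigma(e')$ compute $d_m(\chi^p)$, and $v\circ\sigma=v$.
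\item[(d)] $d_1(\chi)=s(\chi)$ modulo $\Z$. Indeed, let $x^*e$ be rational, and write $\ph^*e=\lambda\sigma(e)$. The pull-back of $\lambda^{-1}e$ along $q_1h'=\ph\circ x$ is $x^*\sigma(e)$, which is rational. So we may take $e'=\lambda^{-1}e$.
\end{enumerate}
We show that (a), (b) and (c) force $d_1=0$ generically. By (d), this contradicts Proposition~\ref{prop:slope}.

On $(12|34)$-quadruples use the coordinates $a=a_{23}$, $b=a_{24}$ and $u=a_{13}+a_{23}$. Then $\chi_1$ depends only on $(a,b)$, $\chi_4$ only on $(a,u)$, and $\chi_3$ only on $(b,u)$. Fixing a generic $u$ in (b) and using (a), we find that $d_1$ is generically the sum of a function of $a$ and a function of $b$. The types $(12|35)$ and $(12|45)$ give the same for the other two pairs of exponents of $\chi_1$. So there are functions $f_i,g_i\colon A_\ell\to\Q/\Z$ such that generically
\[
d_1=f_1(a)+g_1(b)=f_2(a)+g_2(a+b)=f_3(b)+g_3(a+b).
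\]
Lemma~\ref{lem:pexider} applies to $(f_1-f_2)(a)+g_1(b)=g_2(a+b)$ and to $f_1(a)+(g_1-f_3)(b)=g_3(a+b)$. It shows that generically $d_1=c_1+\delta$, with a constant $c_1$ and a homomorphism $\delta\colon T_1\to\Q/\Z$. By (c), $\delta(\chi^{p-1})=0$ for generic $\chi$. Every element of $T_1$ is a quotient of two elements outside a given thin set, so this holds for all $\chi$. Since $T_1$ is divisible, $\delta=0$.

The conditions (a), (b) and (c) are symmetric in the indices $1,3,4,5$. So every $d_m$ is generically a constant $c_m$, with $c_2=0$. The types $(15|34)$ and $(25|34)$ in (b) give
\[
c_1+c_5=c_3+c_4=c_2+c_5 .
\]
Hence $c_1=0$, as required.
\end{proof}

\section{A projective surface}\label{sec:proj}

\begin{thm}\label{thm:proj}
There is a smooth projective surface $X$ over $k$ with the following property. Let $Y$ be a normal variety with a dominant morphism to $X$, and let $\ell$ be a prime number. If $\ell=p$, assume that $Y$ is proper. Then $\pi_1(Y)$ is not $\ell$-discretely finitely generated.
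\end{thm}

\begin{cor}\label{cor:alteration}
Every smooth projective variety $V$ of dimension at least $2$ has a smooth projective alteration $V'\to V$ such that Theorem~\ref{thm:proj} holds with $V'$ in place of $X$.
\end{cor}
\begin{proof}
Let $V'\subset V\times X$ be the intersection of two general very ample divisors. By Bertini's theorem it is smooth and connected, of dimension $\dim V$. It meets all fibres of both projections, as these have dimension at least $2$. So it surjects onto $V$ and onto $X$.
\end{proof}

\subsection{The subspace attached to a pencil}
Let $Y$ be a normal variety, proper if $\ell=p$, and put $G=\pi_1(Y)^{(\ell)}$. Let $t\colon Y\to E$ be a dominant morphism to a smooth projective curve. Consider the induced map from the absolute Galois group of $k(Y)$ to that of $k(E)$, and let $N_t\subset G$ be the image of its kernel. This is a closed normal subgroup.

The group $N_t$ is also the image of $\pi_1(Y_t)^{(\ell)}$, where $Y_t$ is a connected component of the normal scheme $Y\times_E\Spec k(E)^{\mathrm{sep}}$. As $\rH^1(Y_t,\F_\ell)$ is finite, $N_t$ is topologically finitely generated. We have subspaces
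\[
H_t:=t^*\rH^1(E,\Q_\ell)\ \subset\ W_t:=\Hom(G/N_t,\Q_\ell)\ \subset\ \rH^1(Y,\Q_\ell).
\]
The next lemma is an $\ell$-adic use of the rationality of exponential tangent cones to cohomology jump loci, for which see Dimca, Papadima and Suciu \cite[Lem.~4.3]{DPS09}.

\begin{lem}\label{lem:pencil}
Let $\Gamma\to G$ be a discrete model. Suppose that $t$ factors through a smooth projective curve $C$ with $\dim\rH^1(C,\Q_\ell)\ge3$. Then there is a subspace $W'_t$ defined over $\Q$ with $H_t\subset W'_t\subset W_t$.
\end{lem}
\begin{proof}
Let $\Gamma_0\subset\Gamma$ be the common kernel of the classes pulled back from $\rH^1(C,\Q_\ell)$. Then $\Gamma/\Gamma_0$ is free abelian of finite rank. The space $W'_t=\Hom(\Gamma/\Gamma_0,\Q_\ell)$ is defined over $\Q$ and contains $H_t$.

Let $S$ be the infinite group of characters of $G$ obtained by pulling back $\exp(w)$, for $w\in\Hom(\pi_1(C),2\ell\Z_\ell)$. It lies in the torus $\mathbb T=\Hom(\Gamma/\Gamma_0,\Gm)$ over $\Q_\ell$. No non-trivial algebraic character of $\mathbb T$ is trivial on $S$, so $S$ is Zariski dense.

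The group $\pi_1(C)^{(\ell)}$ is a pro-$\ell$ surface group if $\ell\neq p$, and a free pro-$p$ group if $\ell=p$ by Shafarevich's theorem. It thus has a presentation with at least $3$ generators and at most one relation, and so has non-zero $\rH^1$ with coefficients in any character. The image of $G$ in it is open. Therefore $\rH^1(G,\rho)\neq0$ for $\rho\in S$, and by Lemma~\ref{lem:triangular}
\[
\dim\rZ^1(\Gamma,\rho)\ge2\qquad\text{for all }\rho\in S\setminus\{1\}.
\]
Cocycles on $\Gamma$ are the solutions of linear equations in finitely many unknowns whose coefficients are regular functions on $\mathbb T$. So this inequality is a Zariski closed condition, and it holds on all of $\mathbb T$.

Suppose that some $w\in W'_t$ is non-zero on $N_t$. After scaling $w$, the character $\chi=\exp(w)$ of $G$ is defined. It lies in $\mathbb T$ and is non-trivial on $N_t$. Every $\rho\in S$ is trivial on $N_t$, so Lemma~\ref{lem:triangular} and inflation--restriction give
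\[
0\ne\rH^1(G,\chi\rho)\inj\big(\rH^1(N_t,\chi)\otimes\rho\big)^G .
\]
Thus $G$ has infinitely many eigencharacters on the finite dimensional space $\rH^1(N_t,\chi)$, a contradiction. Hence $W'_t\subset W_t$.
\end{proof}

The spaces $W_t$ grow with $Y$, but the linear relations among three of them do not.

\begin{lem}\label{lem:web}
Let $E$ be an elliptic curve, and let $(s,t)\colon Y\to E\times E$ be dominant. Then
\[
W_s\cap W_t=0\qquad\text{and}\qquad W_s\cap(W_t+W_{s+t})=H_s .
\]
\end{lem}
\begin{proof}
Let $\cG$ be the absolute Galois group of $k(E\times E)$. The two projections and the sum give quotients $\cG\to\cG_i$, for $i=1,2,3$, each a copy of the absolute Galois group of $k(E)$. Any two of these three morphisms identify $E\times E$ with a product, so $\cG\to\cG_i\times\cG_j$ is surjective for $i\ne j$. Let $\cH\subset\cG$ be an open normal subgroup contained in the image of the absolute Galois group of $k(Y)$, and let $\cH_i$ be its image in $\cG_i$. A homomorphism to $\Q_\ell$ is determined by its restriction to any open subgroup. So $W_s$, $W_t$ and $W_{s+t}$ embed in the three spaces $\Hom(\cH_i,\Q_\ell)$. As $\cH$ has open image in $\cH_i\times\cH_j$, these spaces have pairwise zero intersection in $\Hom(\cH,\Q_\ell)$. This proves the first claim.

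Let $R$ be the space of triples $w_i\in\Hom(\cH_i,\Q_\ell)$ whose sum vanishes on $\cH$. The group $\cG$ acts on $R$ by conjugation. By the above, each projection $R\to\Hom(\cH_i,\Q_\ell)$ is injective, so the kernel of $\cG\to\cG_i$ acts trivially on $R$. Two of these kernels generate $\cG$, which therefore acts trivially. It follows that for $(w_i)\in R$ each $w_i$ extends uniquely to $\cG_i$, and that $w_1+w_2+w_3=0$ on $\cG$.

For $z\in E(k)$, an inertia group of $\cG$ along $\{z\}\times E$ maps trivially to $\cG_2$ and $\cG_3$, and onto an inertia group at $z$ in $\cG_1$. So $w_1$ is everywhere unramified, that is, $w_1\in\rH^1(E,\Q_\ell)$. This proves one inclusion in the second claim. The other follows from $(s+t)^*=s^*+t^*$ on $\rH^1(E,\Q_\ell)$.
\end{proof}

\subsection{The construction}
We finish with Serre's observation that $\rH^1$ of a supersingular elliptic curve has no $\Q$-structure stable under all endomorphisms. Encoding endomorphisms by their graphs is the device used by Voisin \cite{Voi04} and, for supersingular curves, by Hu and Zhang \cite{HZ26}.

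\begin{proof}[Proof of Theorem~\ref{thm:proj}]
Let $E_1$ be a supersingular and $E_2$ an ordinary elliptic curve, both defined over $\bar\F_p$. Let $C$ be a smooth projective curve dominating $E_1$, $E_2$ and an ordinary curve of genus $3$. Then $\dim\rH^1(C,\Q_\ell)\ge3$ for all $\ell$, including $p$. For $i=1,2$ choose a finite set $\Phi_i$ of generators of $\End(E_i)$ containing $0$ and $1$. Consider the finitely many morphisms
\begin{equation}\label{eq:pencils}
E_i\times E_i\to E_i,\qquad (s,t)\mapsto t\quad\text{and}\quad(s,t)\mapsto s+\alpha t\quad(\alpha\in\Phi_i).
\end{equation}
Their base changes along $C\to E_i$ are surfaces isomorphic to $C\times E_i$. Choose finite morphisms $E_i\times E_i\to\P^2$, and a finite extension of $k(\P^2)$ containing the function fields of both $E_i\times E_i$ and, over them, those of all these base changes. Let $X$ be a projective resolution of the normalization of $\P^2$ in this field. Then $X$ surjects onto both $E_i\times E_i$, and on $X$ each morphism \eqref{eq:pencils} factors through $C$.

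Let $Y$ and $\ell$ be as in the theorem, and suppose given a discrete model of $\pi_1(Y)$ at $\ell$. Put $(E,\Phi)=(E_1,\Phi_1)$ if $\ell\ne p$, and $(E,\Phi)=(E_2,\Phi_2)$ if $\ell=p$. Let $(s,t)\colon Y\to E\times E$ be the resulting dominant morphism. By Lemmas~\ref{lem:pencil} and~\ref{lem:web},
\[
H_s=W'_s\cap(W'_t+W'_{s+t})
\]
is defined over $\Q$, and by symmetry so is $H_t$. For $\alpha\in\Phi$ we have $H_s\oplus H_t=H_{s+\alpha t}\oplus H_t$. Also $W_{s+\alpha t}\cap W_t=0$, by Lemma~\ref{lem:web} applied to $(s+\alpha t,t)$. Therefore
\[
H_{s+\alpha t}=W'_{s+\alpha t}\cap(H_s\oplus H_t)
\]
is defined over $\Q$ as well.

Identify $H_s$ and $H_t$ with $H=\rH^1(E,\Q_\ell)$. Then $H_{s+\alpha t}\subset H\oplus H$ is the graph of $\alpha^*$. The case $\alpha=1$ shows that the two $\Q$-structures on $H$ coincide, and then every $\alpha^*$ preserves this $\Q$-structure $H_\Q$. So $H_\Q$ is a right module over the division algebra $\End(E)\otimes\Q$. For $\ell\neq p$ the algebra has dimension $4$ and $H_\Q$ has dimension $2$. For $\ell=p$ the algebra has dimension $2$ and $H_\Q$ has dimension $1$. Both cases are impossible.
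\end{proof}

\begin{rmk}
The discrete model enters the proofs only through Lemma~\ref{lem:triangular}, applied to $2\times2$ matrices in Theorem~\ref{thm:proj}, and also to the matrices \eqref{eq:matrix} in Theorem~\ref{thm:open}. So in Theorem~\ref{thm:proj}, even the maximal metabelian quotient of $\pi_1(Y)^{(\ell)}$ is not that of $\Gamma^{(\ell)}$ for any finitely generated $\Gamma$. This is optimal, since a finitely generated $\Z_\ell$-module is the completion of a finitely generated abelian group. In Theorem~\ref{thm:open} the same holds for the maximal quotient of derived length $3$.
\end{rmk}

\appendix
\section{Pexider's equation outside a thin set}\label{app}

We use the terminology of Section~\ref{sec:generic}.

\begin{lem}\label{lem:pexider}
Let $R$ be an abelian group, and let $f,g,h\colon A_\ell\to R$ be functions with
\[
f(a)+g(b)=h(a+b)\qquad\text{for generic }(a,b)\in A_\ell^2 .
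\]
Then each of $f$, $g$ and $h$ agrees, outside a finite set, with the sum of a constant and a homomorphism $A_\ell\to R$.
\end{lem}
\begin{proof}
There is a finite set $S\subset A_\ell$ such that for each $a\notin S$ the equation holds for all but finitely many $b$. Suppose that $a$ and $a+u$ lie outside $S$. For all but finitely many $b$ we have
\[
f(a+u)+g(b)=h(a+u+b)=f(a)+g(b+u),
\]
and so $f(a+u)-f(a)=g(b+u)-g(b)$. Given two such $a$ we can use the same $b$ for both. Hence $\delta(u)=f(a+u)-f(a)$ depends only on $u$, and it is defined for all $u\in A_\ell$. Choosing $a$ with $a$, $a+u$ and $a+u+u'$ outside $S$ shows that $\delta(u+u')=\delta(u)+\delta(u')$. Thus $\delta$ is a homomorphism and $f-\delta$ is constant outside $S$. The claim for $g$ follows by symmetry. The claim for $h$ follows by using the coordinates $(a+b,-b)$.
\end{proof}

\end{document}
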